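\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\mathbb S}
\newcommand{\oD}{\overline{\Delta}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}

\title{A short approach to the Eells-Sampson energy functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branding, Montaldo, Oniciuc and Ratto determined the small hyperspheres and the generalized Clifford tori which are critical for the functional $E_r^{ES}(\varphi)=(1/2)\int_M|(d^*+d)^r(\varphi)|^2\,dV$, and computed its Euler-Lagrange equation when $r=4$. We give a short, self-contained proof of these theorems. The operator $d^*+d$ is self-adjoint and its derivative along a variation of $\varphi$ has order zero. These two facts yield, in a few lines, the Euler-Lagrange equation for every $r\geq2$, and the theorems follow by substitution.
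\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\varphi:M\to N$ be a smooth map between Riemannian manifolds, with $M$ compact and without boundary. The map is \emph{harmonic} when it is critical for the \emph{energy} $\frac12\int_M|d\varphi|^2\,dV$, that is, when its \emph{tension field}
\[
\tau=\tau(\varphi)=\trace\nabla d\varphi=-d^*d\varphi
\]
vanishes. Here $d$ and $d^*$ act on differential forms with values in $\varphi^{-1}TN$; on sections, $\oD=d^*d$ is the \emph{rough Laplacian}. For $r\geq2$, Eells and Sampson \cite{ES} (see also \cite{EL}) introduced the functional
\begin{equation}\label{ES}
E_r^{ES}(\varphi)=\frac12\int_M|(d^*+d)^r(\varphi)|^2\,dV=\frac12\int_M|(d^*+d)^{r-2}\tau|^2\,dV .
\end{equation}
The second equality holds because $(d^*+d)(\varphi)=d\varphi$ and $d(d\varphi)=0$. Critical points of \eqref{ES} are called \emph{$ES-r$-harmonic}, and they are \emph{proper} if they are not harmonic. For a submanifold, these terms refer to the inclusion map, the induced metric being kept fixed during variations.

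A related family is given by
\[
E_{2s}(\varphi)=\frac12\int_M|\oD^{s-1}\tau|^2\,dV,\qquad E_{2s+1}(\varphi)=\frac12\int_M|d\oD^{s-1}\tau|^2\,dV .
\]
The critical points of $E_r$ are the \emph{$r$-harmonic} maps, whose equation is due to Wang \cite{Wang} and Maeta \cite{Maeta}. The $r$-harmonic hyperspheres and Clifford tori were found, for general $r$, by Montaldo and Ratto \cite{MR}. Since $d^2$ is a curvature operator, $E_r$ and $E_r^{ES}$ differ in general once $r\geq4$.

The basic paper on \eqref{ES} is that of Branding, Montaldo, Oniciuc and Ratto \cite{BMOR}. Its two principal results are the determination of the proper $ES-r$-harmonic hyperspheres and Clifford tori \cite[Theorems 2.1 and 2.2]{BMOR} and the Euler-Lagrange equation of $E_4^{ES}$ \cite[Theorem 3.2]{BMOR}. The first is proved there by combining Palais' principle of symmetric criticality, two lemmas on invariance under isometries and the energy computations of \cite{MR}. A second proof is contained in the work of Montaldo, Oniciuc and Ratto \cite{MOR}, who evaluate the Wang-Maeta formulas on hypersurfaces and then prove a comparison theorem between $r$-harmonicity and $ES-r$-harmonicity. For the equation of $E_4^{ES}$, the authors of \cite{BMOR} quote the first variation of $E_4$ and compute separately that of $\frac12\int_M|d^2\tau|^2\,dV$.

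Both proofs of the existence theorems avoid the general Euler-Lagrange equation of \eqref{ES}, whose derivation is still regarded as difficult in the recent paper \cite{MRS}. Our point is that it is quicker to derive this equation than to avoid it, provided that $d^*+d$ is kept as a single operator and is not expanded by degrees. We do this in Section~\ref{existence} and deduce the existence theorems. In Section~\ref{four} we put $r=4$ and obtain the equation of \cite{BMOR}. No symmetry principle, comparison theorem or previous variation formula is used. We need only the standard properties of $d$, $d^*$ and the curvature tensor (see \cite{EL}), and the Gauss, Weingarten and Codazzi formulas.

The ingredients have precedents. The commutation rule \eqref{comm} below is the one used by Chen, Jost, Li and Wang \cite[proof of Proposition 2.1]{CJLW} to vary the Dirac operator along a map. Differentiating a power of an operator one factor at a time is the method of \cite{Maeta,Wang} for $\oD$. The criterion of Proposition~\ref{hyp} and the identity $\oD\eta=|A|^2\eta$ in its proof appear in \cite{MOR}. What we have not found in the literature is formula \eqref{EL}, and the resulting common proof of all these statements.

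\section{The first variation formula and existence results}\label{existence}

We write $\s^m(R)$ for the round sphere of radius $R$, and $\s^m=\s^m(1)$. The goal of this section is to prove the following two theorems.

\begin{theorem}[\cite{BMOR}]\label{sphere}
For $r,m\geq2$, the hypersphere $\s^{m-1}(R)\subset\s^m$ is proper $ES-r$-harmonic exactly when $R=1/\sqrt r$.
\end{theorem}

\begin{theorem}[\cite{BMOR}]\label{torus}
Let $r\geq2$, $p,q\geq1$ and $0<t<1$. Consider $\s^p(R_1)\times\s^q(R_2)\subset\s^{p+q+1}$, where $R_1^2=t$ and $R_2^2=1-t$.
\begin{itemize}
\item[(a)] It is minimal exactly when $t=p/(p+q)$.
\item[(b)] For $r=2$, it is proper $ES-r$-harmonic exactly when $p\neq q$ and $t=1/2$. For $r\geq3$, it is proper $ES-r$-harmonic exactly when $t\neq p/(p+q)$ and $P(t)=0$, where
\[
P(t)=r(p+q)\,t^3+[q-p-r(q+2p)]\,t^2+(2p+rp)\,t-p .
\]
\end{itemize}
\end{theorem}

We first fix notation. Let $\{e_i\}$ be a local orthonormal frame on $M$ with dual frame $\{e^i\}$, and put $\varphi_i=d\varphi(e_i)$, $\nabla_i=\nabla_{e_i}$. Repeated indices are summed. Our convention for curvature is $R^N(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so that
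\begin{equation}\label{d2}
d^2W(e_i,e_j)=R^N(\varphi_i,\varphi_j)W
\end{equation}
for every section $W$ of $\varphi^{-1}TN$. A \emph{form} will be a sum $\alpha=\sum_I e^I\otimes\alpha_I$ of $\varphi^{-1}TN$-valued forms of arbitrary degrees, where $I$ runs over the increasing multi-indices. Its part of degree zero is $[\alpha]_0$. We set $\langle\alpha,\beta\rangle=\sum_I\langle\alpha_I,\beta_I\rangle$ and $(\alpha,\beta)=\int_M\langle\alpha,\beta\rangle\,dV$. The operator
\[
D=d+d^*=c_i\nabla_i,\qquad\text{where}\quad c_i\alpha=e^i\wedge\alpha-\iota_{e_i}\alpha,
\]
satisfies $(D\alpha,\beta)=(\alpha,D\beta)$. Finally, for a section $W$ and forms $\alpha,\beta$, define the sections
\[
JW=\oD W+R^N(\varphi_i,W)\varphi_i,\qquad
Q(\alpha,\beta)=\sum_I R^N\big((c_i\alpha)_I,\beta_I\big)\varphi_i .
\]
The operator $J$ is the usual self-adjoint Jacobi operator. The bilinear map $Q$ does not depend on the frame, and it pairs only degrees which differ by one. If $\beta$ is a $1$-form, then $c_iW=e^i\otimes W$ and $[c_i\beta]_0=-\beta_i$, whence
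\begin{equation}\label{Q01}
Q(W,\beta)=Q(\beta,W)=R^N(W,\beta_i)\varphi_i .
\end{equation}

\begin{proposition}\label{first}
Let $r\geq2$ and let $\varphi_t$ be a variation of $\varphi:M\to N$ with variation field $V$. Then $\frac{d}{dt}E_r^{ES}(\varphi_t)\big|_{t=0}=-(\tau_r^{ES}(\varphi),V)$, where
\begin{equation}\label{EL}
\tau_r^{ES}(\varphi)=J\,[D^{2r-4}\tau]_0+\sum_{k=0}^{r-3}Q\big(D^k\tau,D^{2r-5-k}\tau\big)
\end{equation}
and the sum is empty for $r=2$.
\end{proposition}

\begin{proof}
Let $\nabla_t$ be the covariant derivative along the variation; all derivatives are taken at $t=0$. Neither the frame nor the metric of $M$ depends on $t$. Hence $\nabla_t$ commutes with $c_i$, and $[\nabla_t,\nabla_i]=R^N(V,\varphi_i)$, acting on the values of a form. Thus
\begin{equation}\label{comm}
\nabla_tD=D\nabla_t+K,\qquad\text{where}\quad K\alpha=R^N(V,\varphi_i)\,c_i\alpha .
\end{equation}
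The symmetry $\langle R^N(V,Z)X,Y\rangle=-\langle R^N(X,Y)Z,V\rangle$ gives
\begin{equation}\label{KQ}
\langle K\alpha,\beta\rangle=-\langle Q(\alpha,\beta),V\rangle .
\end{equation}
Since $\tau=-D\,d\varphi$ has degree zero and $\nabla_td\varphi=dV$, we get from \eqref{comm}
\[
\nabla_t\tau=-[D\,dV+K\,d\varphi]_0=-\oD V+R^N(V,\varphi_i)\varphi_i=-JV .
\]
Applying \eqref{comm} $r-2$ times, we obtain
\[
\nabla_t(D^{r-2}\tau)=-D^{r-2}JV+\sum_{k=0}^{r-3}D^{r-3-k}KD^k\tau .
\]
By \eqref{ES}, the first variation is the $L^2$ product of this form with $D^{r-2}\tau$. As $D$ is self-adjoint, it equals
\[
-(JV,D^{2r-4}\tau)+\sum_{k=0}^{r-3}\big(KD^k\tau,D^{2r-5-k}\tau\big).
\]
The self-adjointness of $J$ and \eqref{KQ} now give \eqref{EL}.
\end{proof}

For the hypersurfaces of interest to us, all the terms of the sum in \eqref{EL} are equal.

\begin{proposition}\label{hyp}
Let $M^n\subset\s^{n+1}$ be a hypersurface with unit normal $\eta$ and shape operator $A$. Suppose that $h=\trace A$ and $\lambda=|A|^2$ are constant, and let $r\geq2$. Then $M$ is proper $ES-r$-harmonic if and only if
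\begin{equation}\label{crit}
h\neq0\qquad\text{and}\qquad \lambda(\lambda-n)=(r-2)h^2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\tau=h\eta$, so we may assume that $h\neq0$, and then $\lambda>0$. Regard $A$ as a $1$-form, so that $D\eta=d\eta=-A$. On the sphere, $R^N(X,Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$; hence $d^2\eta=0$ by \eqref{d2}. The Gauss and Codazzi formulas give
\[
D^2\eta=\oD\eta=(\nabla^M_{e_i}A)e_i+\langle Ae_i,Ae_i\rangle\,\eta=\grad h+\lambda\eta=\lambda\eta .
\]
It follows that $D^{2j}\tau=h\lambda^j\eta$ and $D^{2j+1}\tau=-h\lambda^jA$ for all $j\geq0$. Moreover, $J\eta=(\lambda-n)\eta$ and, by \eqref{Q01},
\[
Q(\eta,A)=Q(A,\eta)=R^N(\eta,Ae_i)e_i=h\eta .
\]
In each of the $r-2$ terms of the sum in \eqref{EL}, the two exponents are $2a$ and $2b+1$, in some order, with $a+b=r-3$. Each term is therefore $-h^3\lambda^{r-3}\eta$, and
\[
\tau_r^{ES}(\varphi)=h\lambda^{r-3}\big[\lambda(\lambda-n)-(r-2)h^2\big]\eta .\qedhere
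\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Here $n=m-1$ and $A=\kappa\,\mathrm{Id}$ with $\kappa^2=R^{-2}-1$. So $h=n\kappa$ and $\lambda=n\kappa^2$, and \eqref{crit} says that $\kappa\neq0$ and $\kappa^2-1=r-2$. This means $R^{-2}=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Put $u=1-t$ and $n=p+q$. For the unit normal $\eta(x,y)=(-R_2x/R_1,\,R_1y/R_2)$, the principal curvatures are $\sqrt{u/t}$ and $-\sqrt{t/u}$, with multiplicities $p$ and $q$. Therefore
\[
h=\frac{pu-qt}{\sqrt{tu}},\qquad \lambda=\frac{pu^2+qt^2}{tu},\qquad \lambda-n=\frac{(pu-qt)(u-t)}{tu}.
\]
The first identity proves (a). If $h\neq0$, we multiply the equation in \eqref{crit} by $t^2u^2/(pu-qt)$, and it becomes
\begin{equation}\label{cubic}
(r-2)\,tu\,(pu-qt)-(pu^2+qt^2)(u-t)=0 .
\end{equation}
For $r=2$ the only solution is $t=1/2$, which is not minimal precisely when $p\neq q$. In general, the left side of \eqref{cubic} is
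\[
(r-2)\big[pt-(2p+q)t^2+(p+q)t^3\big]-\big[p-4pt+(5p+q)t^2-2(p+q)t^3\big]=P(t),
\]
and (b) follows.
\end{proof}

\begin{remark}
Proposition~\ref{first} holds for noncompact $M$ and compactly supported variations, because one factor in each integration by parts has compact support. Consequently, Proposition~\ref{hyp} does not require compactness.
\end{remark}

\begin{remark}\label{Er}
Let $\pi$ be the projection onto the forms of degree at most one, and replace $c_i$ by $\pi c_i\pi$. Then $D$ becomes the self-adjoint operator which is $d$ on sections and $d^*$ on $1$-forms, and the last integral in \eqref{ES} becomes $E_r(\varphi)$. The proofs of this section apply unchanged. So \eqref{EL}, with $\oD^j\tau$ and $d\oD^j\tau$ in place of $D^{2j}\tau$ and $D^{2j+1}\tau$, is the $r$-tension field of \cite{Maeta,Wang}, and we also recover the theorems of \cite{MR}.
\end{remark}

\section{The Euler-Lagrange equations for $E_4^{ES}(\varphi)$}\label{four}

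We return to an arbitrary map $\varphi:M\to N$. Let $F=d^2\tau$, so that $F_{ij}=R^N(\varphi_i,\varphi_j)\tau$. Following \cite{BMOR}, define two sections $\Omega_0,\xi_1$ and a $1$-form $\Omega_1$ by
\[
\Omega_0=R^N(\varphi_i,\varphi_j)F_{ij},\qquad
\xi_1=-(\nabla_{\varphi_j}R^N)(F_{ij},\tau)\varphi_i,\qquad
\Omega_1(e_i)=R^N(F_{ij},\tau)\varphi_j .
\]

\begin{theorem}[\cite{BMOR}]\label{ES4}
For every variation $\varphi_t$ of $\varphi$ with variation field $V$,
\[
\frac{d}{dt}E_4^{ES}(\varphi_t)\Big|_{t=0}=-\int_M\langle\tau_4(\varphi)+\hat\tau_4(\varphi),V\rangle\,dV,
\]
where
\begin{align*}
\tau_4(\varphi)&=\oD^3\tau+R^N(\varphi_i,\oD^2\tau)\varphi_i-R^N(\nabla_i\oD\tau,\tau)\varphi_i+R^N(\oD\tau,\nabla_i\tau)\varphi_i,\\
\hat\tau_4(\varphi)&=-\tfrac12\big(2\xi_1+2d^*\Omega_1+\oD\Omega_0+R^N(\varphi_i,\Omega_0)\varphi_i\big).
\end{align*}
\end{theorem}

\begin{proof}
For every section $W$, \eqref{d2} gives
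\[
\langle d^2W,F\rangle=\tfrac12\langle R^N(\varphi_i,\varphi_j)W,F_{ij}\rangle=-\tfrac12\langle W,\Omega_0\rangle,
\]
so $d^*d^*F=-\frac12\Omega_0$. Consequently,
\[
D^2\tau=\oD\tau+F,\qquad D^3\tau=d\oD\tau+d^*F+dF,\qquad [D^4\tau]_0=\oD^2\tau-\tfrac12\Omega_0 .
\]
Since $Q(\tau,dF)=0$ for reasons of degree, formula \eqref{EL} reads
\[
\tau_4^{ES}(\varphi)=\Big\{J\oD^2\tau+Q(\tau,d\oD\tau)+Q(d\tau,\oD\tau)\Big\}-\tfrac12J\Omega_0+Q(\tau,d^*F)+Q(d\tau,F).
\]
By \eqref{Q01}, the expression in braces is $\tau_4(\varphi)$. It remains to check that the last two terms add up to $-d^*\Omega_1-\xi_1$. From \eqref{Q01} and the definition of $Q$,
\[
Q(\tau,d^*F)=R^N\big((\nabla_iF)_{ij},\tau\big)\varphi_j,\qquad
Q(d\tau,F)=R^N(\nabla_j\tau,F_{ij})\varphi_i=R^N(F_{ij},\nabla_i\tau)\varphi_j .
\]
The Leibniz rule for $-d^*\Omega_1=(\nabla_i\Omega_1)(e_i)$ therefore gives
\[
-d^*\Omega_1=(\nabla_{\varphi_i}R^N)(F_{ij},\tau)\varphi_j+Q(\tau,d^*F)+Q(d\tau,F)+R^N(F_{ij},\tau)\,\nabla d\varphi(e_i,e_j).
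\]
As $F_{ij}$ is skew-symmetric, the first term on the right is $\xi_1$. The last term is zero because $\nabla d\varphi$ is symmetric.
\end{proof}

\begin{remark}
In \cite{BMOR}, the field $\xi_1$ is obtained by differentiating $R^N$ in the direction of $V$ and then using the second Bianchi identity. Neither step occurs here: $\xi_1$ enters only at the end, to put \eqref{EL} into the form stated in that paper.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMOR} V.~Branding, S.~Montaldo, C.~Oniciuc, A.~Ratto. Higher order energy functionals. \emph{Adv. Math.} 370 (2020), 107236. Theorem numbers refer to arXiv:1906.06249.

\bibitem{CJLW} Q.~Chen, J.~Jost, J.~Li, G.~Wang. Dirac-harmonic maps. \emph{Math. Z.} 254 (2006), 409--432; arXiv:math/0411402.

\bibitem{EL} J.~Eells, L.~Lemaire. \emph{Selected topics in harmonic maps.} CBMS Regional Conference Series in Mathematics, 50. American Mathematical Society, Providence, RI, 1983.

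\bibitem{ES} J.~Eells, J.H.~Sampson. Variational theory in fibre bundles. \emph{Proc. U.S.-Japan Seminar in Differential Geometry}, Kyoto (1965), 22--33.

\bibitem{Maeta} S.~Maeta. $k$-harmonic maps into a Riemannian manifold with constant sectional curvature. \emph{Proc. Amer. Math. Soc.} 140 (2012), 1835--1847.

\bibitem{MOR} S.~Montaldo, C.~Oniciuc, A.~Ratto. Polyharmonic hypersurfaces into space forms. \emph{Israel J. Math.} 249 (2022), 343--374; arXiv:1912.10790.

\bibitem{MR} S.~Montaldo, A.~Ratto. New examples of $r$-harmonic immersions into the sphere. \emph{J. Math. Anal. Appl.} 458 (2018), 849--859; arXiv:1611.09001.

\bibitem{MRS} S.~Montaldo, A.~Ratto, A.~Sanna. Existence and stability of weak critical points of $r$-energy functionals. arXiv:2605.03532 (2026).

\bibitem{Wang} S.B.~Wang. The first variation formula for $k$-harmonic mappings. \emph{Journal of Nanchang University} 13, N.1 (1989).

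\end{thebibliography}
\end{document}
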